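\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{\bf Vector fields without zeros on measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\F$ be an oriented $C^2$ foliation of dimension $n\ge2$ on a closed smooth manifold $M$. Let $\mu\ne0$ be an invariant transverse measure, finite on compact transversals. Pairing the Euler class with the Ruelle--Sullivan current gives the Euler characteristic
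$$\chi_\mu=\langle e(T\F),[C_\mu]\rangle .$$
We fix a Riemannian metric, and write $m$ for the finite measure $\mu\otimes\mathrm{vol}$ on $M$ and $\nabla$ for the derivative along the leaves. Following Berm\'udez \cite{B}, a tangent field is \emph{of class $MC^0$} if it is Borel and leafwise continuous outside a null set of leaves.

When is there such a field without zeros? For ergodic $\mu$, Th\'eor\`eme~B of \cite{B} states that $\chi_\mu=0$ exactly when the zeros can be given arbitrarily small measure. Th\'eor\`eme~C adds that, if $\F$ is \emph{amenable}, this happens exactly when they can be removed altogether. Here we drop amenability and answer the question for every ergodic measured foliation. The answer depends on the ends of the leaves, and it shows that the equivalences of \cite{B} need correcting. We also find the exact Sobolev regularity at which $\chi_\mu$ becomes an obstruction.

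We start with this regularity. A field $X$ with zero set $O_X$ has \emph{finite energy} if $u=X/|X|$ is locally of class $W^{1,n-1}$ on the leaves away from $O_X$ and $\int|\nabla u|^{n-1}dm<\infty$.

\begin{thmA}
Let $X$ be a field of class $MC^0$ whose zeros are isolated in almost every leaf, with $\ind_X\in L^1(O_X,\mu)$. If $X$ has finite energy, then
$$\chi_\mu=\int_{O_X}\ind_X\,d\mu .$$
\end{thmA}

For smooth generic fields this is Connes' formula \cite{Co}. Our main result shows that below finite energy the obstruction disappears.

\begin{thmB}
Suppose that almost every leaf is noncompact and does not have exactly two ends. This holds in particular if $\mu$ is ergodic and $\F$ is not amenable. Then, whatever the value of $\chi_\mu$:
\begin{enumerate}
\item There is a unit tangent field $u$ of class $MC^0$. Given an increasing function $\Phi\ge0$ with $\Phi(t)=o(t^{n-1})$ at infinity, $u$ can be chosen locally Lipschitz on the leaves, with $\int\Phi(|\nabla u|)\,dm<\infty$. In particular one can have $\nabla u\in L^p(m)$ for all $p<n-1$.
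\item If $\F$ is amenable and almost every leaf has one end and trivial holonomy, there is a tangent field of class $C^1$ on all of $M$ that has no zero on almost every leaf. It is $C^\infty$ if $\F$ is.
\end{enumerate}
\end{thmB}

For an example with $n$ even, foliate $\T^{n+1}$ by parallel dense copies of $\R^n$, and take the leafwise connected sum with $\Sp^1\times\Sp^{n-1}$ along a closed transversal $\gamma$. Both parts of Theorem~B apply, while $\chi_\mu=-2\mu(\gamma)\neq0$. So the exponent in Theorem~A is optimal. The example also contradicts Th\'eor\`eme~A of \cite{B}, which has no energy hypothesis, and the implications (2)$\Rightarrow$(1) of Th\'eor\`emes B, C and D. (We refer throughout to the arXiv version.) The gap is in \'Etape~II of the proof of Th\'eor\`eme~A, where summation by parts is applied to a difference cochain that need not be integrable.

Existence in part (1) rests on the one-ended spanning forests of Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}, who use them in a similar way to lower the dimension of measured complexes. For part (2) we prove an almost everywhere continuous version of the spanning tree theorem of \cite{CGMT,T1}. Related finitary results for random graphs are in \cite{T2}.

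It remains to treat leaves with two ends. A \emph{slicing} is a Borel family of disjoint closed connected hypersurfaces of the leaves, called \emph{cuts}, indexed by a transversal of finite measure. Each cut must separate the two ends of its leaf, and in almost every leaf the cuts must form a locally finite bi-infinite sequence. Slicings exist by Lemma~\ref{slice}. Let $\mathcal S$ be the space of co-oriented cuts. For $s\in\mathcal S$, write $\Sigma_s$ for the hypersurface, $\bar s$ for its opposite co-orientation, $s^+$ for the next cut in the direction of $s$, co-oriented in that direction, and $W_s$ for the compact block between $s$ and $s^+$.

\begin{thmC}
Suppose that $\mu$ is ergodic and almost every leaf has two ends, and fix a slicing. A field of class $MC^0$ without zeros exists if and only if there is a measurable $F:\mathcal S\to\Z$ with
\begin{equation}\label{crit}
F(s)+F(\bar s)=\chi(\Sigma_s),\qquad F(s^+)+F(\bar s)=\chi(W_s)
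\end{equation}
almost everywhere. If $n$ is odd, such an $F$ always exists. If $n$ is even, its existence implies $\chi_\mu=0$.
\end{thmC}

For even $n$, condition \eqref{crit} says that $s\mapsto\chi(W_s)$ is the coboundary of an odd function. An ergodic measure whose leaves are compact is carried by one leaf, where Hopf's theorem applies. So Theorems B and C cover all ergodic measured foliations. In particular, \emph{a field without zeros exists whenever $n$ is odd or $\F$ is not amenable.}

One may also ask for a converse to Theorem~A within its own class of fields. Say that $\F$ has a \emph{spectral gap} if
$$\int|h-\bar h|^2dm\le C\int|\nabla h|^2dm$$
for all bounded Borel functions $h$ that are $C^1$ along the leaves, $\bar h$ being the mean of $h$. The suspension of an ergodic measure preserving action of a Kazhdan group is an example.

\begin{thmD}
Suppose that $\mu$ is ergodic, and that either $n=2$ or $\F$ has a spectral gap. The following are equivalent:
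\begin{enumerate}
\item $\chi_\mu=0$;
\item there is a unit field of class $MC^0$ with finite energy;
\item there is a unit field of class $MC^0$ that is uniformly Lipschitz along the leaves.
\end{enumerate}
\end{thmD}

Bounded fields on a single noncompact manifold are studied in \cite{W,KKT}. The additional difficulty here is measurable dependence on the leaf. Our last result shows that neither Theorem~C nor Theorem~D can be reduced to the condition $\chi_\mu=0$ alone.

\begin{thmE}
For each even $n\ge4$ there are $C^\infty$ foliations of dimension $n$ on closed manifolds, with a smooth ergodic invariant transverse measure and $\chi_\mu=0$, of the following two kinds:
\begin{enumerate}
\item amenable, of codimension two, and with no field of class $MC^0$ without zeros;
\item not amenable, and with no unit field of class $MC^0$ and finite energy.
\end{enumerate}
\end{thmE}

Thus $\chi_\mu=0$ yields a field without zeros in every ergodic case but one: two ends in even dimension at least four. There the implication (1)$\Rightarrow$(2) of \cite[Th\'eor\`eme C]{B} can fail. We do not know whether the extra hypotheses in Theorem~B(2) are needed, and we do not determine all foliations for which Theorem~D holds.

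The tools occupy \S\S1--3. In \S1 we construct a reference field and a graph through its zeros. In \S2 we turn integer flows on this graph into fields without zeros. In \S3 we prove a weighted index formula. The five theorems are proved in \S4.

\section{Some preliminary results}

Distances and balls are taken in the leaves. The letter $C$ denotes constants that depend only on the fixed data.

\subsection{Borel and locally constant choices}

Let $D_a$ be the closed ball of radius $a$ in $\R^n$. Fix finitely many oriented flow boxes $D_2\times T_i$, each relatively compact in a larger one, such that the sets $D_1\times T_i$ cover $M$. We take the $T_i$ open, with $\mu(\partial T_i)=0$. Each $T_i$ has a countable base of open sets with null boundary. Remove the leaves through all these boundaries, and call $Y$ what remains, with the topology induced by $M$. We shall remove further null sets of leaves without changing notation.

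A \emph{continuous transversal} is a closed subset of $Y$ that is locally the graph of a continuous map from an open subset of some $T_i\cap Y$ to the plaque. These spaces are separable and zero-dimensional, so each of their open covers is refined by a clopen partition. This gives the following rule.
\begin{quote}
$(*)$ If at each point some member of a countable list satisfies a condition that is open in the point, then such a member can be chosen in a locally constant way.
\end{quote}
If the condition is only Borel, taking the first suitable member gives a Borel choice. Continuity on $Y$ will matter only for Theorem~B(2).

\subsection{A reference field}

\begin{lem}\label{ref}
There is a tangent field $X_0$ on $Y$ whose restrictions to the plaques are bounded and vary continuously in the $C^1$ topology, with the following properties. Its zeros are nondegenerate and form a uniformly separated continuous transversal $Z$, and $|X_0|\ge\min(1,\dist(\cdot,Z))/C$.
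\end{lem}

\begin{proof}
Let $\psi$ be a smooth function equal to $1$ on $D_1$ and supported in the interior of $D_2$. Start from the zero field, and at step $i$ add the field $\psi(y)v_i(t)$ in the coordinates $(y,t)$ of the $i$-th box. Here $v_i:T_i\cap Y\to\R^n$ is locally constant, of norm less than $\delta_i\le1$, and is chosen as follows.

Before step $i$, the restrictions of the field to the plaques of that box lie in a compact set $\mathcal K\subset C^1(D_2,\R^n)$. Put $\tau(g)=\min_{D_1}(|g|+|\det Dg|)$. By Sard's theorem, each $g\in\mathcal K$ has a translate $g+v$ with $|v|<\delta_i$ and $\tau(g+v)>0$. By compactness, finitely many vectors $v$ suffice to achieve $\tau(g+v)>2a_i$, for some $a_i>0$. Choose $v_i$ among them by $(*)$, and take the later $\delta_j$ so small that $\tau>a_i$ persists.

The derivatives of the final field on the plaques are bounded and equicontinuous. So the inverse function theorem applies, with uniform constants, wherever $|X_0|$ is small. This gives all the assertions.
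\end{proof}

\subsection{A graph through the zeros}

Put $\rho(s)=\min(s,1-s)$. The \emph{spindle} of aperture $\eta$ is
$$\Lambda_\eta=\{(s,w)\in[0,1]\times\R^{n-1}:|w|\le\eta\rho(s)\}.$$

\begin{lem}\label{graph}
For small $r>0$ there are a continuous transversal $V\supset Z$, which is $r$-separated and $2r$-dense in each leaf, and a graph $G$ on $V$, with the following properties.
\begin{enumerate}
\item Edges join points of a leaf at distance less than $10r$, and adjacency is locally constant. Two points of $V$ at distance at most $D$ are joined by a path whose length is bounded in terms of $D$.
\item For small $\eta$, each edge $e=xy$ carries an orientation preserving $C^1$ embedding $\kappa_e$ of $\Lambda_\eta$ in its leaf, continuous in $e$, which sends the tips to $x$ and $y$. The $\kappa_e$ are uniformly bi-Lipschitz and $\dist(\kappa_e(s,w),V)\ge\rho(s)/C$, with constants independent of $\eta$. Distinct spindles meet at most in a common tip.
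\end{enumerate}
\end{lem}

\begin{proof}
Take finitely many transversals $\{y\}\times T_i$, with $y\in D_1$, whose union is $r/2$-dense in each leaf. Starting from $Z$, go through them in turn and add the points whose distance to the set already built exceeds $r'$. At each step choose $r'\in(r,3r/2)$ so that this distance equals $r'$ only on a null set of leaves, and remove those leaves. This defines $V$.

We use a variant of the Gabriel graph. For distinct $x,y,z\in V$ in one leaf, let
$$P(x,y;z)=d(x,z)^2+d(z,y)^2-d(x,y)^2 .$$
Choose $\theta\in(r^2/4,r^2/2)$ that is a value of $P$ only on a null set of leaves, and remove them. Join $x$ and $y$ if $P(x,y;z)>\theta$ for all $z$. If $d(x,y)\ge10r$, a vertex within $2r$ of a midpoint has $P<0$. So edges are short, and the rule involves only nearby vertices and is locally constant. If $x$ and $y$ are not joined, some $z$ has both $d(x,z)^2$ and $d(z,y)^2$ at most $d(x,y)^2-r^2/2$. Induction gives (1).

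At each vertex take a plaque chart, chosen by $(*)$ and normalized by an affine map so that the metric is Euclidean at the vertex. Consider these charts on balls of radius $100r$, as $r\to0$. Uniformly, they distort lengths by $1+o(1)$, and each transition map has derivative within $o(1)$ of a constant isometry. Order the endpoints of each edge by $(*)$. In the chart at $x$, let $\kappa_e$ be a direct similarity, continuous in $e$, that sends the tips to $x$ and $y$. In the chart at any nearby vertex, $\kappa_e(s,w)$ then lies within $(o(1)+O(\eta))\,r\rho(s)$ of $(1-s)x+sy$.

In such a chart put $P_e(z)=\langle z-x,z-y\rangle$. This function is nonpositive on the segment $[x,y]$. It is at least $r^2/10$ at the other vertices, since $2P_e=P(x,y;\cdot)+o(r^2)$. This gives the lower bound on the distance to $V$. If $e'$ is another nearby edge, then $P_e-P_{e'}$ is affine, with gradient $O(r)$. It vanishes at a common endpoint, is at most $-r^2/10$ at the other endpoints of $e$, and is at least $r^2/10$ at the other endpoints of $e'$. For small $r$ and $\eta$ it is therefore negative on the first spindle and positive on the second, except at a common tip.
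\end{proof}

We fix $r$. The graph $G$ has bounded degree and preserves the finite measure $\mu|_V$. We also write $\mu$ for the induced measure on edges. The components of $G$ are the sets $V\cap L$, and each is quasi-isometric to its leaf $L$, so it has the same ends. Put
$$u_0=X_0/|X_0|,\qquad c=\ind_{X_0}:V\to\{0,\pm1\},$$
with $c=0$ on $V\setminus Z$. Then
\begin{equation}\label{u0}
|\nabla u_0|\le C/\dist(\cdot,V).
\end{equation}
Since $|y|^{1-n}$ is locally integrable in $\R^n$, the field $X_0$ has finite energy.

\subsection{Forests and flows}

A \emph{flow} is a Borel antisymmetric function $\varphi$ on the oriented edges, with \emph{integer} values. Its divergence is $\dv\varphi(x)=\sum_{y\sim x}\varphi(x,y)$. For $A\subset V$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. For finite $A$, put $c(A)=\sum_{x\in A}c(x)$.

The foliation is amenable if and only if $G$ is hyperfinite \cite{CFW}. This is so if the leaves are compact or have two ends \cite{Ad,JKL}. We use the following results, all valid after removing a null set of components.

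\begin{thm}\label{known}
Let $H$ be a locally finite Borel graph with infinite components that preserves a finite measure.
\begin{enumerate}
\item \textup{\cite{CGMT}} If no component has two ends, $H$ has a Borel spanning forest all of whose trees have one end.
\item \textup{\cite{CGMT,T1}} If $H$ is hyperfinite and its components have one end, it has a Borel spanning forest consisting of a single one-ended tree in each component.
\item \textup{\cite[Corollary 3.4]{BKS}} Under the hypotheses of \textup{(2)}, let $g$ be a bounded Borel integer function on the vertices. If $g$ is the divergence of a bounded real antisymmetric function, not necessarily measurable, then it is the divergence of a bounded flow.
\end{enumerate}
\end{thm}

\section{Obstruction theory}

\subsection{From flows to fields}

We cancel the zeros of $X_0$ by inserting dipoles, a device from the theory of sphere-valued Sobolev maps \cite{BCL,Be}.

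\begin{thm}\label{central}
Let $\varphi$ be a flow with $\dv\varphi=c$, and let $\Phi$ be as in Theorem~B. There is a Borel unit field $u$ on $Y$, locally Lipschitz on the leaves, with $\int\Phi(|\nabla u|)\,dm<\infty$. If $\varphi$ is bounded, so is $\nabla u$. If $\varphi$ is locally constant, $u$ is continuous on $Y$.
\end{thm}

\begin{proof}
Over each spindle and near each vertex, trivialize $T\F$ by orthonormalizing the coordinate frame of the chosen chart.

\medskip\noindent{\bf (I) Frames.}
On a spindle minus its tips, $u_0$ becomes a map to $\Sp^{n-1}$ with $|Du_0|\le C/\rho(s)$, by \eqref{u0}. Write $a(s)=u_0(s,0)$, and fix $\eta$ so small that $|u_0(s,w)-a(s)|\le1$ on all spindles. Choose $R(1/2)\in SO(n)$ with $R(1/2)e_1=a(1/2)$, continuously in the edge, and solve
$$R'=(a'a^{\mathsf T}-a\,a'^{\mathsf T})R .$$
Then $R(s)e_1=a(s)$. Compose $R(s)$ with the shortest rotation from $a(s)$ to $u_0(s,w)$. This gives $R(s,w)\in SO(n)$ with $R(s,w)e_1=u_0(s,w)$ and $|DR|\le C/\rho(s)$.

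\medskip\noindent{\bf (II) Dipoles.}
For $k\in\Z$ fix a smooth map $b_k:\R^{n-1}\to\Sp^{n-1}$ of degree $k$, equal to $e_1$ for $|w|\ge1$. On the spindle of $xy$, with $k=\varphi(x,y)$, replace $u_0$ by
$$u_1(s,w)=R(s,w)\,b_k\Big(\frac{w}{\varepsilon\rho(s)}\Big),\qquad 0<\varepsilon\le\eta .$$
This changes $u_0$ only on $\Lambda_\varepsilon$. There $|\nabla u_1|\le A_k/(\varepsilon\rho(s))$, for some $A_k\ge1$ depending only on $k$. The cross-sections of $\Lambda_\varepsilon$ have volume $C(\varepsilon\rho(s))^{n-1}$, so
$$\int_{\kappa_e(\Lambda_\varepsilon)}\Phi(|\nabla u_1|)\le CA_k^{n-1}\sup_{t\ge1/\varepsilon}\frac{\Phi(t)}{t^{n-1}} .$$
Choose $\varepsilon$, depending only on $k$, so that this is at most $1$.

Surround $x$ by a small topological sphere that meets the spindle in one cross-section. On this sphere the two fields differ only on that disc, where they read $e_1$ and $b_k$ in the frame $R$. So the index at $x$ changes by $k$, up to a universal sign. We orient $\R^{n-1}$ so that it decreases by $k$. At $y$ the cross-section has the opposite boundary orientation, and the index increases by $k$. After all the insertions, the index at each vertex is $c-\dv\varphi=0$.

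\medskip\noindent{\bf (III) Filling.}
Near a vertex $x$ we have $|\nabla u_1|\le A/\dist(\cdot,x)$, where $A$ depends only on $N=\max_{y\sim x}|\varphi(x,y)|$. For $\delta<r/4$, read in the chart at $x$, the map $g(z)=u_1(\delta z)$ from $\Sp^{n-1}$ to itself is $CA$-Lipschitz and has degree zero. By the theorems of Hopf and Ascoli, there are finitely many smooth maps $g_j:D_1\to\Sp^{n-1}$ such that every such $g$ satisfies $|g-g_j|<1/2$ on $\Sp^{n-1}$ for some $j$. Extend $g$ to $D_1$ by normalizing
$$g_j(z)+\beta(|z|)\,(g-g_j)(z/|z|),$$
where $\beta:[0,1]\to[0,1]$ is smooth, vanishes near $0$, and has $\beta(1)=1$. Rescaling fills the ball of radius $\delta$ by a unit field with gradient at most $A'/\delta$, where $A'$ depends only on $N$. Since $\delta^n\Phi(A'/\delta)\to0$, we can choose $\delta$, depending only on $N$, so that the integral of $\Phi(|\nabla u|)$ over the ball is at most $1$.

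The resulting field $u$ is Borel and locally Lipschitz on the leaves. It equals $u_0$ outside the balls and thin spindles, and $\Phi(t)\le C(1+t^{n-1})$. Vertices and edges have finite measure, so $\int\Phi(|\nabla u|)\,dm<\infty$. If $\varphi$ is bounded, only finitely many $k$ and $N$ occur, and $\nabla u$ is bounded. If $\varphi$ is locally constant, so are $\varepsilon$ and $\delta$, and we choose $j$ by $(*)$. All other data vary continuously, so $u$ is continuous on $Y$.
\end{proof}

\subsection{The obstruction along a hypersurface}

Let $s$ be a co-oriented closed hypersurface $\Sigma$ in a leaf, and let $X$ be a field without zeros on $\Sigma$. On a positively directed collar $\Sigma\times[0,1]$, take a field equal to $\partial_t$ on $\Sigma\times0$ and to $X$ on $\Sigma\times1$. Its total index $d(X,s)\in\Z$ depends only on the homotopy class of $X|_\Sigma$. Let $W$ be a compact domain with outward co-oriented boundary, on which $X$ has no zero. The classical Poincar\'e--Hopf theorem gives
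\begin{equation}\label{PH}
\sum_{x\in W}\ind_X(x)=\chi(W)+\sum_{s\subset\partial W}d(X,s).
\end{equation}
Taking for $W$ a thin collar, we get
\begin{equation}\label{flip}
d(X,s)+d(X,\bar s)=-\chi(\Sigma).
\end{equation}

\section{The Euler class along the leaves}

Identify $T\F$, by a $C^1$ isometry, with a smooth Euclidean bundle carrying a smooth metric connection. Changing the connection alters $\nabla u$ by a bounded term when $|u|=1$. Let $\Omega$ be the Euler form, so that $\chi_\mu=\langle\Omega,C_\mu\rangle$. Chern's transgression \cite{Ch} is a smooth $(n-1)$-form $\Pi$ on the unit sphere bundle. It has integral $1$ on the fibres, and $d\Pi$ is the pullback of $-\Omega$. For a unit field $u$ we have $|u^*\Pi|\le C(1+|\nabla u|^{n-1})$.

\begin{prop}\label{weighted}
Let $X$ be as in Theorem~A, and put $u=X/|X|$. Let $h$ be a Borel function, $C^1$ along the leaves, with $h$ and $\nabla h$ bounded. Then
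\begin{equation}\label{wf}
\int_{O_X}h\,\ind_X\,d\mu=\langle h\Omega,C_\mu\rangle-\langle dh\wedge u^*\Pi,C_\mu\rangle .
\end{equation}
\end{prop}

\begin{proof}
Consider first one plaque on which $u^*\Pi$ is integrable and the zeros are finite in number. We claim that, for $h$ compactly supported in this plaque,
\begin{equation}\label{plaque}
\sum_xh(x)\ind_X(x)=\int h\Omega-\int dh\wedge u^*\Pi .
\end{equation}
Suppose that $h$ is constant on a small ball $B_x$ around each zero $x$. Outside these balls, mollify and normalize $u$. This gives $C^1$ unit fields $u_j$ that converge to $u$ uniformly and in $W^{1,n-1}$ on the support of $h$. For large $j$,
$$\int_{\partial B_x}u_j^*\Pi+\int_{B_x}\Omega=\ind_X(x).$$
So Stokes' formula gives \eqref{plaque} with $u_j^*\Pi$ in place of $u^*\Pi$. These forms converge to $u^*\Pi$ in $L^1$, and we pass to the limit.

A general $h$ can be made constant near the zeros by changing it on arbitrarily small balls, while its gradient stays uniformly bounded. Dominated convergence proves \eqref{plaque}.

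Now let $(\psi_i)$ be a finite partition of unity subordinate to flow boxes. Apply \eqref{plaque} to $\psi_ih$ on almost every plaque, integrate against $\mu$, and sum over $i$. Finite energy makes every term integrable, so the terms $h\,d\psi_i\wedge u^*\Pi$ cancel.
\end{proof}

\section{Proof of Theorems A, B, C, D and E}

\subsection{Proof of Theorem A}

Take $h=1$ in \eqref{wf}. \qed

\medskip
Applied to $X_0$, the theorem gives
\begin{equation}\label{mean}
\int_Vc\,d\mu=\chi_\mu .
\end{equation}

\subsection{Proof of Theorem B}

The number of ends is a Borel function of the leaf. If $\mu$ is ergodic and $\F$ is not amenable, almost every leaf is therefore noncompact and not two-ended.

For part (1), take the forest of Theorem~\ref{known}(1). Each vertex $x$ has a parent $x'$, its neighbour towards the end of its tree. By K\"onig's lemma, the set $A_x$ consisting of $x$ and its descendants is finite. Put $\varphi(x,x')=c(A_x)$, and $\varphi=0$ off the forest. Then $\dv\varphi=c$, and Theorem~\ref{central} applies. The last assertion of (1) follows by taking $\Phi(t)=t^{n-1}/\log(e+t)$.

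\subsubsection*{A technical proposition}

\begin{prop}\label{finitary}
Under the hypotheses of Theorem~B(2), after removing a null set of leaves, there is a locally constant flow with divergence $c$.
\end{prop}

\begin{proof}
Remove the leaves with holonomy. A ball of any given radius in $G$ is then copied isomorphically to the nearby leaves, together with any locally constant labels.

Call a set $H$ of edges \emph{admissible} if it is clopen and makes almost every $V\cap L$ a connected one-ended graph. Say that $H$ \emph{settles} an edge if that edge is outside $H$ or is a bridge of $H$. A bridge of $H$ has exactly one finite side. We claim that, for $\varepsilon>0$, every admissible $H$ contains an admissible $H'$ that settles all edges outside a set of measure $\varepsilon$.

Let $\mathcal T\subset H$ be the spanning tree of Theorem~\ref{known}(2). Let $E_\ell$ be the set of edges of $H\setminus\mathcal T$ whose endpoints are joined in $\mathcal T$ by a path of length at most $\ell$. Approximate $E_\ell$ in measure by a clopen set $E'\subset H$. Let $E''$ be the set of edges of $E'$ whose endpoints are joined in $H\setminus E'$ by a path of length at most $\ell$. Then $E''$ is clopen. The graph $H'=H\setminus E''$ is bi-Lipschitz to $H$, hence admissible.

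An edge of $E_\ell$ belongs to $E''$ unless it is outside $E'$ or its tree path meets $E'\setminus E_\ell$. Since degrees are bounded,
$$\mu(E''\triangle E_\ell)\le C(\ell)\,\mu(E'\triangle E_\ell).$$
Choosing first $\ell$ and then $E'$, we make $\mu(H'\triangle\mathcal T)$ as small as we wish. Each edge $e$ of $\mathcal T$ cuts off a finite subtree. If $H'$ and $\mathcal T$ agree on all edges meeting this subtree, then $e$ is a bridge of $H'$. The measure of the edges $e$ for which this fails tends to zero with $\mu(H'\triangle\mathcal T)$. This proves the claim.

Iterating, we get admissible sets $G=H_0\supset H_1\supset\cdots$ such that almost every edge is eventually settled. Remove the exceptional leaves. A bridge of $H_k$ remains a bridge of all later $H_j$, with the same finite side. Put $\varphi=0$ on the edges that are eventually deleted. If $xy$ becomes a bridge with finite side $A\ni x$, put $\varphi(x,y)=c(A)$. Each value is determined by a finite ball in some $H_k$, so $\varphi$ is locally constant.

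Given $x$, choose $k$ so that $H_k$ settles all edges at $x$. Each remaining edge at $x$ leads to its own component of $H_k-x$, and exactly one of these components is infinite. Summing the flow over these edges gives $\dv\varphi(x)=c(x)$.
\end{proof}

\subsubsection*{End of the proof}

Theorem~\ref{central} now gives a unit field $u$ that is continuous on $Y$. For each $y\in Y$ there is a tangent field $X_y$ on $M$, supported near $y$, with $\langle X_y,u\rangle\ge0$ on $Y$ and $\langle X_y,u\rangle>0$ at $y$. It can be taken of class $C^1$, or $C^\infty$ if $\F$ is smooth. Countably many of the sets $\{\langle X_{y_i},u\rangle>0\}$ cover $Y$. If $\varepsilon_i>0$ decreases fast enough, $X=\sum\varepsilon_iX_{y_i}$ has the same regularity. It has no zero on $Y$, since $\langle X,u\rangle>0$ there. \qed

\subsection{Proof of Theorem C}

\begin{lem}\label{slice}
Under the hypotheses of Theorem~C, slicings exist. Every Borel subfamily of positive measure of a slicing is again a slicing.
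\end{lem}

\begin{proof}
Split a leaf along a compact hypersurface into two domains, each containing one end, and choose the hypersurface with the fewest components. Both domains are connected, since a compact component could be transferred to the other side. The hypersurface is then connected, since two of its components could be joined by a tube.

Fix a countable $C^1$-dense family of compactly supported smooth functions on the model plaque. For $x\in V$, list in a Borel way the finite sums of such functions on plaques of the leaf of $x$, and then the components of their regular level sets at height $1$. By $C^1$ approximation, some member of the list separates the ends. Let $\Sigma(x)$ be the first. For some $D$, the set of $x$ with $\Sigma(x)\subset B(x,D)$ has positive measure. Keep a maximal $3D$-separated Borel subset of it \cite{KST}. The corresponding cuts are disjoint and locally finite.

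A locally finite family of disjoint cuts of positive measure meets almost every leaf, by ergodicity. It also accumulates at both ends. Otherwise its extreme cuts would select a nonempty finite subset of each infinite set $V\cap L$, which is incompatible with a finite invariant measure.
\end{proof}

\subsubsection*{Step I: the criterion}

The outward boundary of $W_s$ consists of $\bar s$ and $s^+$. If $u$ has no zeros, \eqref{PH} and \eqref{flip} show that $F=-d(u,\cdot)$ solves \eqref{crit}.

Conversely, let $F$ solve \eqref{crit}. Displace the cuts slightly so that they avoid $V$, and put $F_0=F+d(X_0,\cdot)$. Then
\begin{equation}\label{F0}
F_0(\bar s)=-F_0(s),\qquad c(V\cap W_s)=F_0(s^+)+F_0(\bar s).
\end{equation}
For each cut $\Sigma$ choose a vertex $v(\Sigma)$ within $2r$ of it. For each block $W$, with outward boundary cuts $s_1$ and $s_2$, consider the function
$$c\,1_W-F_0(s_1)\,1_{v(\Sigma_{s_1})}-F_0(s_2)\,1_{v(\Sigma_{s_2})} .$$
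It has finite support and sum zero. The block is connected, so by Lemma~\ref{graph}(1) this function is the divergence of a finite flow supported within a fixed distance of $W$. Choose these flows in a Borel way. Their sum $\varphi$ is locally finite. The two contributions of each cut cancel by \eqref{F0}, so $\dv\varphi=c$. Theorem~\ref{central} gives the field.

\subsubsection*{Step II: the two parities}

The map $s\mapsto s^+$ preserves the finite measure on $\mathcal S$. By \eqref{mean}, the function $s\mapsto c(V\cap W_s)$ is integrable, with integral $2\chi_\mu$. If \eqref{crit} is solvable, this function equals $F_0(s^+)-F_0(s)$. Its Birkhoff averages then tend to zero in measure, so $\chi_\mu=0$.

Now let $n$ be odd. Each co-oriented cut is an oriented manifold of even dimension. Let $\sign(s)$ be its signature, taken to be zero unless $4$ divides $n-1$. Poincar\'e duality shows that
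$$F(s)=\tfrac12\big(\chi(\Sigma_s)+\sign(s)\big)$$
is an integer. We have $\sign(\bar s)=-\sign(s)$, and $\sign(s^+)=\sign(s)$ by cobordism invariance. Also $\chi(W_s)=\frac12\chi(\partial W_s)$. Hence $F$ solves \eqref{crit}. \qed

\subsection{Proof of Theorem D}

The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) follows from Theorem~A. Assume $\chi_\mu=0$. By Theorem~\ref{central}, it suffices to find a bounded flow with divergence $c$.

Take a Borel leafwise partition of unity $(\psi_x)_{x\in V}$ with uniformly bounded $C^2$ norms, such that $\psi_x$ is supported in $B(x,3r)$ and equals $1$ on $B(x,r/4)$. For $A\subset V$ put $h_A=\sum_{x\in A}\psi_x$. By Lemma~\ref{graph}(1), the derivatives of $h_A$ are supported within a bounded distance of $\partial A$.

\subsubsection{The case of a spectral gap}

Applying the gap inequality to $h_A$, we find $a>0$ such that
$$\mu(\partial A)\ge a\,\mu(A)\quad\text{for every Borel $A$ with }\mu(A)\le\mu(V)/2 .$$
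We adapt the augmenting path method of Elek--Lippner \cite{EL} and Lyons--Nazarov \cite{LN}. Fix an integer $K\ge2/a$, and let $\Delta$ bound the degrees.

Call a flow \emph{partial} if $|\varphi|\le K$ and $\dv\varphi(x)\in\{0,c(x)\}$ for all $x$. Its \emph{sources} and \emph{sinks} are the vertices where $c-\dv\varphi$ equals $1$ and $-1$, respectively. A bounded flow has $\int\dv\varphi\,d\mu=0$, so by \eqref{mean} sources and sinks have the same measure $\sigma(\varphi)$. An \emph{augmenting path} is a simple path from a source to a sink along which $\varphi<K$. Adding $1$ along it gives a partial flow and removes that source and that sink.

Start from $\varphi_0=0$, and obtain $\varphi_k$ from $\varphi_{k-1}$ as follows. Colour the paths of length at most $k$ with finitely many Borel colours, so that paths of the same colour are disjoint \cite{KST}. Run cyclically through the colours, augmenting whenever possible. Each source is used at most once, so each edge changes finitely often. The limit $\varphi_k$ has no augmenting path of length at most $k$, and
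$$\mu\{\varphi_k\ne\varphi_{k-1}\}\le k\,\sigma(\varphi_{k-1}).$$

Let $A_j$ be the set of vertices reached from a source of $\varphi_k$ by at most $j$ edges along which $\varphi_k<K$. Every edge leaving $A_j$ carries the value $K$, except possibly those ending in $A_{j+1}\setminus A_j$. Therefore
$$\mu(A_j)\ge\int_{A_j}\dv\varphi_k\,d\mu\ge K\mu(\partial A_j)-2K\Delta\,\mu(A_{j+1}\setminus A_j).$$
As long as $\mu(A_j)\le\mu(V)/2$, this gives $\mu(A_{j+1})\ge(1+\frac1{2K\Delta})\mu(A_j)$. The same holds for the sets $A'_j$ grown backwards from the sinks. For $j=\lfloor k/2\rfloor$ the sets $A_j$ and $A'_j$ are disjoint, so one of them has measure at most $\mu(V)/2$. Hence $\sigma(\varphi_k)$ decays exponentially in $k$. By the Borel--Cantelli lemma, $\varphi_k$ stabilizes almost everywhere. The limit is bounded by $K$ and has divergence $c$.

\subsubsection{The case of surfaces}

If $n=2$, $\mu$ is ergodic and $\chi_\mu=0$, then $\F$ is amenable and almost every leaf is a torus, a cylinder or a plane. This is (1)$\Rightarrow$(4) in \cite[Th\'eor\`eme D]{B}, and it does not depend on the statements contradicted above. Indeed, for noncompact leaves the $L^2$ index formula \cite{Co} shows that almost every leaf has no nonzero $L^2$ harmonic one-form. Such a surface is planar and recurrent \cite{AS}. Recurrence implies amenability \cite{CFW}, which allows at most two ends \cite{Ad}.

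The case of a torus is classical, so we assume that the leaves are planes or cylinders.

\begin{lem}\label{iso}
There is a constant $K$ such that $|c(A)|\le K|\partial A|$ for every finite subset $A$ of a component of $G$.
\end{lem}

\begin{proof}
Put $h=h_A$. For almost every $t\in(0,1)$, the set $W_t=\{h\ge t\}$ is a compact surface with $W_t\cap V=A$. Its boundary stays at distance at least $r/4$ from $V$. Let $k_g$ be the geodesic curvature of this boundary, and put $I_t=\int_{\partial W_t}(1+|k_g|)$.

By \eqref{u0}, the boundary terms in \eqref{PH} for $X_0$ total at most $CI_t$ in absolute value. Since $W_t$ has genus zero, $|\chi(W_t)|$ is at most the number of boundary curves. Each curve contributes a definite amount to $I_t$, because a short one lies in a chart and has total Euclidean curvature at least $2\pi$. Thus $|c(A)|\le CI_t$. We have $|k_g|\le|\nabla^2h|/|\nabla h|$, so the coarea formula gives
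$$|c(A)|\le C\int(|\nabla h|+|\nabla^2h|)\le K|\partial A|. \qedhere$$
\end{proof}

By the max-flow min-cut theorem and compactness, $c$ is the divergence of a real antisymmetric function bounded by $K$ on each component. If the leaves are planes, Theorem~\ref{known}(3) finishes the proof.

If the leaves are cylinders, the blocks of a slicing are annuli, and $F=0$ solves \eqref{crit}. The proof of Theorem~C then gives a flow $\varphi$ with divergence $c$. Say that an edge \emph{crosses} a cut if its endpoints lie on opposite sides. Passing to a subfamily of positive measure, we may assume that each cut is crossed by at most $N$ edges, and that $|\varphi|\le N$ on them.

Delete the crossing edges. Each remaining component $P$ lies in a block, so it is finite and meets at most $2N$ deleted edges. Keep $\varphi$ on the deleted edges. Inside $P$ we must then realize a divergence $c'$ of sum zero, namely $c$ minus the outflow through deleted edges. For $\emptyset\ne A\subsetneq P$, the boundary $\partial_PA$ of $A$ within $P$ is nonempty. By Lemma~\ref{iso},
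$$|c'(A)|\le K(|\partial_PA|+2N)+2N^2\le K'|\partial_PA| ,$$
with an integer $K'$ independent of $P$. The integral max-flow min-cut theorem gives a solution in $P$ bounded by $K'$. Choosing these solutions in a Borel way gives the required flow. \qed

\subsection{Proof of Theorem E}

\subsubsection*{Step I: a flow on $\T^3$}

We use a skew product of the type introduced by Furstenberg \cite{Fu}. Put
$$q_1=4,\quad q_{k+1}=4^{q_k},\quad a_k=2^{-q_k},\quad \alpha=\sum_k\frac1{q_k},\quad p_k=q_k\sum_{j\le k}\frac1{q_j}\in\Z .$$
Then $\delta_k=q_k\alpha-p_k$ lies between $q_k/q_{k+1}$ and $2q_k/q_{k+1}$, and $\alpha$ is irrational. On $\T^3=\R^3/\Z^3$, with coordinates $(t,x,y)$, define
$$\theta_k=2\pi(q_kx-p_kt),\qquad f=\sum_ka_k\cos\theta_k,\qquad \xi=\partial_t+\alpha\partial_x+f\partial_y .$$
The function $f$ is smooth, with $|f|<1/8$. The flow $\phi_\tau$ of $\xi$ preserves volume, and $\xi\theta_k=2\pi\delta_k$. In time $\tau$ the coordinate $y$ increases by
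$$S_\tau=\sum_j a_j\,\frac{\sin(\theta_j+2\pi\delta_j\tau)-\sin\theta_j}{2\pi\delta_j}.$$

Fix an integer $\lambda\ge1$ and put $\tau_k=\lambda/a_k$, which is a multiple of $q_k$. We claim that
\begin{equation}\label{cos}
S_{\tau_k}-\lambda\cos\theta_k\to0\quad\text{uniformly as }k\to\infty .
\end{equation}
The number $\tau_k\alpha$ is within $2\tau_k/q_{k+1}=2\lambda a_k$ of an integer. So, for $j<k$, the number $\delta_j\tau_k$ is within $2\lambda q_ja_k$ of an integer, and the $j$-th term is at most $2\lambda a_jq_ka_k$ in absolute value. The terms with $j>k$ total at most $\tau_k\sum_{j>k}a_j$, which tends to zero. Finally $\delta_k\tau_k\to0$, so the $k$-th term is $\lambda\cos\theta_k+o(1)$. This proves \eqref{cos}.

The flow is ergodic. To see this, let $g(t,x)e^{2\pi i\ell y}$ be a nonzero Fourier component of an invariant $L^2$ function. The linear flow on $\T^2$ is ergodic, so $|g|$ is constant, and $g$ is constant if $\ell=0$. Its time-$\tau_k$ maps tend to the identity, so $e^{2\pi i\ell S_{\tau_k}}\to1$ in measure. Since $\theta_k$ is uniformly distributed modulo $2\pi$, \eqref{cos} forces $\ell=0$.

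\subsubsection*{Step II: the foliations}

Let $N\to B$ be a flat bundle with fibre $Q$ over a closed oriented $(n-1)$-manifold, chosen as follows.
\begin{itemize}
\item For (1), $B=\Sp^{n-1}$ and $Q$ is a point.
\item For (2), $B$ is the product of a surface of genus two with $\T^{n-3}$, and $Q=SO(3)$. The group $\pi_1(B)$ acts by translations, through a surjection onto a dense free subgroup of rank two.
\end{itemize}
Foliate $\T^3\times N$ by the products of the orbits of $\xi$ with the horizontal leaves. Volume and Haar measure define a smooth ergodic invariant transverse measure. The foliation is amenable of codimension two in case (1). It is not amenable in case (2), because the free group acts freely on $Q$ and preserves a probability measure.

Choose distinct points $b_\pm\in B$. Since $\xi(t\pm y)=1\pm f>0$, the submanifolds
$$\Theta_\pm=\{t\pm y=0\}\times Q_{b_\pm}$$
are disjoint closed transversals. Their transverse measures are $(1\pm f)\,dt\,dx$ times the Haar probability measure. They have thin disjoint neighbourhoods $D^n\times\Theta_\pm$, with the discs contained in leaves and $\xi$ constant on each disc. Replace these by $(P_\pm\setminus\operatorname{int}D^n)\times\Theta_\pm$, where
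$$P_+=\Sp^2\times\Sp^{n-2},\qquad P_-=\Sp^1\times\Sp^{n-1}.$$
This defines $(M,\F,\mu)$. The operation does not affect ergodicity or amenability.

Since $n$ is even, $\chi(P_\pm)-2=\pm2$. Extend $\xi$ over each new piece by a fixed field with nondegenerate zeros. Their total index is $\pm2$. The resulting field $X$ has finite energy, so Theorem~A gives
$$\chi_\mu=2\int_{\T^2}(1+f)-2\int_{\T^2}(1-f)=0 .$$

\subsubsection*{Step III: no field in case (1)}

Suppose that $u$ is a field of class $MC^0$ without zeros. For $z\in\T^3$ outside two thin layers around the tori $\{t\pm y=0\}$, the sphere $\{z\}\times\Sp^{n-1}$ is untouched by the surgery. Co-orient it by $\xi$, and let $D(z)$ be the obstruction $d(u,\cdot)$ along it. This is a measurable function. Taking the layers thin enough, we find $K$ and a set $O\subset\T^3$ of volume more than $0.9$ on which $|D|\le K$.

Let $z$ and $\phi_\tau z$ belong to $O$. The orbit segment between them crosses the two tori $\tau\pm S_\tau(z)$ times, up to an error of at most $1$. So the domain between the two spheres has Euler characteristic $4S_\tau(z)$, up to an error of at most $4$. By \eqref{PH} and \eqref{flip}, this Euler characteristic equals $D(z)-D(\phi_\tau z)$. Hence, for every $\tau>0$, we have $|S_\tau|\le K+1$ on a set of volume more than $0.8$. But $|\cos\theta_k|\ge1/2$ on a set of volume $2/3$. This contradicts \eqref{cos} when $\lambda>2K+2$.

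\subsubsection*{Step IV: no field of finite energy in case (2)}

Fix a smooth leaf preserving map $\pi:M\to\T^3\times N$ that collapses each new piece to the centre of the disc it replaced. The functions $h_k=(\cos\theta_k)\circ\pi$ satisfy $|\nabla h_k|\le C\delta_k$, and
$$\int_{O_X}h_k\,\ind_X\,d\mu=2\int_{\T^2}(1+f)\cos\theta_k-2\int_{\T^2}(1-f)\cos\theta_k=2a_k .$$
Suppose that $u$ is a unit field of finite energy. Apply \eqref{wf} to $X$ and to $u$, and subtract. We obtain
$$2a_k\le C'\delta_k\le2C'q_ka_k^2 ,$$
with $C'$ independent of $k$. This is false for large $k$. \qed

\end{document}
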